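\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bm}{\mathbf m}
\newcommand{\by}{\mathbf y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\tr}{\operatorname{tr}}

\title{\textsc{The entrance boundary of the multiplicative coalescent\\ with vector masses}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the coalescent in which clusters have masses in $\R_+^d$ and two clusters of masses $m,m'$ merge at rate $m^{\top}Am'$, where $A$ is any symmetric matrix with nonnegative entries. We determine all its extreme eternal versions; the case $d=1$ is the theorem of Aldous and Limic. Each version consists of finitely many scalar eternal coalescents that run in $A$-orthogonal directions. These are tied together from time $-\infty$ by Poissonian links and by shared hubs, and the hubs may carry inert mass. For the bipartite and the complete multipartite kernels, the only nonconstant versions are the Aldous--Limic coalescents along a fixed ray.
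\end{abstract}

\tableofcontents

\section{Introduction}

In the multiplicative coalescent, each pair of clusters merges at a rate equal to the product of their masses. Aldous~\cite{Al97} showed that the large components of the Erd\H{o}s--R\'enyi graph cross the critical window according to an \emph{eternal} version of this process, that is, one indexed by the whole real line. A list of all the eternal versions therefore describes the ways in which a giant component can be born under these dynamics. Two developments are closest to our subject:
\begin{itemize}
\item
{\bf The scalar entrance boundary.} Aldous and Limic~\cite{AlLi98} proved that the nonconstant extreme eternal versions are indexed by a Brownian coefficient $\kappa$, a time shift $\tau$ and a sequence $c\in\ell^3$ of hub sizes. Their marginals are the excursion lengths of a L\'evy-type process. See~\cite{Li19,MaRa17} for pathwise encodings and~\cite{BrDuWa21} for the associated metric spaces.
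\item
{\bf Critical graphs with several types.} Konarovskyi and Limic~\cite{KoLi21} found a critical regime of the stochastic block model with a new limit, the interacting multiplicative coalescent. It is made of several standard coalescents joined by random links, and they announced further work on its nonstandard relatives. Clancy~\cite{Cl24} obtained both scalar and interacting limits for multiplicative graphs of rank two.
\end{itemize}
When vertices have types, the total sizes of the components no longer form a Markov process, but their vectors of type masses do. The results above identify limits of particular sequences of graphs. They leave open which eternal versions the vector-valued process has, and we know of no classification in dimension $d\ge2$. We give one here, for every dimension and every interaction matrix. We make no assumption on the behaviour of the process at $-\infty$, nor on the irreducibility or the signature of the matrix.

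\subsection{A coalescent with vector masses}

Fix $d\ge1$ and a symmetric $d\times d$ matrix $A$ with nonnegative entries, and write $A(m,m')=m^\top Am'$. The elements of $[d]=\{1,\dots,d\}$ are called \emph{types}. For vectors, $\|\cdot\|$ is the $\ell^1$ norm and $|\cdot|$ is the Euclidean norm. A \emph{configuration} is a countable multiset $\bm=(m_i)$ of vectors of $\R_+^d$, called \emph{clusters}, such that
\[
N(\bm):=\sum_i\|m_i\|^2<\infty .
\]
Zero vectors may be added or removed at will. The set $\cE_d$ of configurations is a Polish space for the distance $\mathrm d(\bm,\bm')=\inf(\sum_i\|m_i-m_i'\|^2)^{1/2}$, the infimum being over all enumerations.

Given $\bm$, join each pair $i\neq j$ at an independent exponential time of rate $A(m_i,m_j)$. Summing the vectors over each connected component of the graph present at time $t$ gives a configuration $X(t)$. We call $X$ the \emph{$A$-coalescent}. It is a Markov process with the Feller property (Lemma~\ref{lem:feller}).

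An \emph{eternal version} is a c\`adl\`ag process $(X(t))_{t\in\R}$ with these transitions. It is \emph{extreme} if its tail $\sigma$-field at $-\infty$ is trivial. Every eternal version is a mixture of extreme ones, and an extreme one is not a nontrivial mixture (\cite{Dy78}, Section~10). The laws of the extreme versions form the \emph{entrance boundary}.

\smallskip\noindent
{\bf Connection with other models.} Started from clusters of a single type each, the $A$-coalescent records the components of a degree-corrected stochastic block model~\cite{ClKoLi24}. The matrix $A=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ gives the weighted random bipartite graph. The hydrodynamic limits of these processes are studied in~\cite{HePa19,KoOt21,KoOtYa17}.

\subsection{The parameters}

A parameter $\theta$ consists of an integer $k\ge0$ and the following data. We call the elements of $[k]$ \emph{colours}.
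\begin{itemize}
\item For each colour $a$, a direction $v_a\in\R_+^d$ and a number $\kappa_a\ge0$.
\item A real symmetric $k\times k$ matrix $M$.
\item A sequence of \emph{hubs} $(c_i,y_i)\in\R_+^k\times\R_+^d$, $i\ge1$.
\end{itemize}
We say that $\theta$ is \emph{admissible} if
\begin{gather}
A(v_a,v_b)=\one_{\{a=b\}},\qquad A(v_a,y_i)=0,\qquad A(y_i,y_j)=0\ \ (i\ne j);\tag{H-orth}\label{H:orth}\\
\sum_i\big(|c_i|^3+|c_i|\,\|y_i\|+\|y_i\|^2\big)<\infty;\tag{H-sum}\label{H:sum}\\
\beta_{ab}:=-M_{ab}-\sum_ic_{ia}c_{ib}\ge0\quad\text{for all }a\ne b;\tag{H-link}\label{H:link}\\
\text{for each }a,\quad \kappa_a>0\ \text{ or }\ \sum_ic_{ia}^2=\infty.\tag{H-var}\label{H:var}
\end{gather}
Two parameters are identified if they differ by a permutation of the colours, a permutation of the hubs, or by hubs equal to $(0,0)$.

Let $\lmin$ denote the smallest eigenvalue. For $t<\lmin(M)$, Section~\ref{sec:limit} defines an explicit law $\nu^\theta_t$ on $\cE_d$. In brief, each colour $a$ has its own Aldous--Limic process, whose excursions carry mass in the direction $v_a$. Hub $i$ joins one excursion of each colour in which $c_{ia}>0$ and adds the mass $y_i$. Excursions of colours $a$ and $b$ are also joined by Poissonian links of intensity $\beta_{ab}$. For $k=0$ we put $\lmin(M)=\infty$, and $\nu_t^\theta$ is the point mass at $(y_i)$.

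\subsection{Main results}

\begin{thm}[Entrance boundary]\label{thm:main}
For each admissible $\theta$, there is a unique law $\bP^\theta$ of an eternal $A$-coalescent under which $X(t)$ has law $\nu_t^\theta$ for all $t<\lmin(M)$. The map $\theta\mapsto\bP^\theta$ is a bijection from the admissible parameters onto the laws of the extreme eternal $A$-coalescents.
\end{thm}

The parameter can be read from the distant past. Call a monomial $h$ in the coordinates of $(u,m)\in\R^k\times\R^d$ \emph{regular} if it has degree at least two and is not of the form $u_au_b$. For such $h$, set
\begin{equation}\label{def:thetah}
\theta(h)=\sum_ih(c_i,y_i)+
\begin{cases}
\kappa_a&\text{if }h=u_a^3,\\
(v_a)_p&\text{if }h=u_am_p,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}[Behaviour at $-\infty$]\label{thm:past}
Let $X$ have law $\bP^\theta$. For each cluster $X_i(t)$, put $u_i(t)=|t|\,\big(A(v_a,X_i(t))\big)_{a\in[k]}$. Almost surely as $t\to-\infty$, we have $X(t)\to(y_i)$ in $\cE_d$ and, for every regular $h$,
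\[
|t|I-\sum_iu_i(t)\otimes u_i(t)\to M,\qquad \sum_ih\big(u_i(t),X_i(t)\big)\to\theta(h).
\]
\end{thm}

The possible number of colours depends only on the zero pattern of $A$. Call a set $\{p,p'\}$ of one or two types a \emph{bond} if $A_{pp'}>0$.

\begin{cor}[Number of colours]\label{cor:k}
The largest admissible $k$ is the maximal number of bonds such that $A$ vanishes between any two of them. If $d\ge2$ and all the off-diagonal entries of $A$ are positive, then the nonconstant extreme eternal versions are exactly the processes $(Y_i(t)\,v)_i$, where $v\in\R_+^d$ satisfies $A(v,v)=1$ and $Y$ is a nonconstant extreme eternal scalar multiplicative coalescent.
\end{cor}

\noindent
{\bf Discussion.} For $d=1$ and $A=1$, the theorems reduce to those of~\cite{AlLi98}, with $\tau=M$. The interacting coalescent of~\cite{KoLi21} corresponds to $A=I$, coordinate directions $v_a$, $\kappa_a=1$, no hubs, and equal link intensities. Theorem~\ref{thm:main} says that, besides links, shared hubs and inert masses are the only new features in any dimension.

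The new step is the reduction to colours in Section~\ref{sec:past}. Concave functions of the matrix of second moments give supermartingales without any control on the size of the jumps. They show that $A$ is positive definite on the space where the dynamics take place, and that the rescaled second moments converge to the identity. Positivity then produces the orthogonal directions. After this reduction we follow the plan of~\cite{AlLi98}, which combines almost conserved moments with a limit theorem for an exploration walk. The argument uses the finiteness of $d$ throughout.

\smallskip\noindent
{\bf Organisation of the paper.} Section~\ref{sec:tech} introduces the exploration, defines $\nu^\theta_t$, and states the two propositions on which the theorems rest. The proofs occupy Section~\ref{sec:proof}. Two auxiliary facts are proved in the appendices.

\section{Exploration of the coloured graphs}\label{sec:tech}

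A \emph{coloured configuration} is a square-summable family of \emph{blocks} $(x_i,m_i)\in\R_+^k\times\R_+^d$, in which two blocks merge at rate $\la x_i,x_j\ra$. If $A(m_i,m_j)=\la x_i,x_j\ra$ for all $i\ne j$, then the $m$-coordinates evolve as an $A$-coalescent. After a time $q$, the graph on the blocks is the union of $k$ independent graphs $G_1,\dots,G_k$, where $G_a$ contains the edge $ij$ with probability $1-\exp(-qx_{ia}x_{ja})$. The \emph{weight} of a component of $G_a$ is the sum of its $x_{ia}$.

\subsection{Exponential clocks and encoding processes}

Suppose that there are finitely many blocks. Give block $i$ one clock $\xi_{ia}$ for each colour, exponential of rate $qx_{ia}$, all clocks being independent. A clock of rate $0$ is infinite. Set
\begin{equation}\label{def:walk}
Z_a(s)=q\Big(\sum_ix_{ia}\one_{\{\xi_{ia}\le s\}}-s\Big),\qquad s\ge0 .
\end{equation}
Up to the factor $q$, this is the net input of a queue in which client $i$ arrives at time $\xi_{ia}$ and requests service $x_{ia}$. By an \emph{excursion} we always mean an excursion interval above the running infimum, which here is a busy period. Grouping the blocks by the excursion in which they arrive gives a partition with the law of the components of $G_a$, and the lengths are the weights. See~\cite[Section~2]{Li19}, or~\cite{BrDuWa21} for the last-in-first-out version. We use these $k$ partitions to realise the components of the union graph. One family of clocks per type is also used in~\cite{ClKoLi24} and, for bipartite graphs, in~\cite{HaWa25}. In our setting a single block may appear in several queues.

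We quote the following scalar result; see~\cite[Propositions~7, 9 and 14]{AlLi98} and, for the walk in the form~\eqref{def:walk}, \cite{Li19}.

\begin{lem}[Aldous--Limic, Limic]\label{lem:AL}
Take one colour and a sequence of finite configurations, with $q\to\infty$. Suppose that the decreasing rearrangement of $(qx_i)$ converges coordinatewise to $c\in\ell^3$, that $q^3\sum x_i^3\to\kappa+\sum c_i^3$, and that $q^2\sum x_i^2-q\to\rho\in\R$. Suppose also that $\kappa>0$ or $c\notin\ell^2$. Then the walk~\eqref{def:walk} converges in distribution, in the Skorokhod topology, to
\begin{equation}\label{def:Zlim}
\mathcal Z(s)=\sqrt\kappa\,W(s)-\tfrac12\kappa s^2+\rho s+\sum_ic_i\big(\one_{\{\xi_i\le s\}}-c_is\big).
\end{equation}
Here $W$ is a Brownian motion and the $\xi_i$ are independent exponential variables of rates $c_i$. For all but countably many $\epsilon>0$, the excursions longer than $\epsilon$ converge jointly with the walk. The excursions of $\mathcal Z$ have square-summable lengths and cover Lebesgue-almost all of $\R_+$.
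\end{lem}

\subsection{Construction of the limit configurations}\label{sec:limit}

Let $\theta$ be admissible and $t<\lmin(M)$. Independently for each colour $a$, let $\mathcal Z_a$ be the process~\eqref{def:Zlim} with parameters $\kappa_a$, $\rho=t-M_{aa}$ and $(c_{ia})_i$, and denote its clocks by $\xi_{ia}$. For $a<b$, let $\Pi_{ab}$ be a further independent Poisson process of intensity $\beta_{ab}$ on $\R_+^2$. Define a graph $\cG$ as follows.
\begin{itemize}
\item Each excursion of $\mathcal Z_a$ is a vertex. Its mass is $\ell v_a$, where $\ell$ is its length.
\item Each hub $i$ is a vertex of mass $y_i$. Whenever $c_{ia}>0$, it is adjacent to the excursion of $\mathcal Z_a$ that contains $\xi_{ia}$.
\item For each $(s,s')\in\Pi_{ab}$, the excursion of $\mathcal Z_a$ containing $s$ is adjacent to the excursion of $\mathcal Z_b$ containing $s'$.
\end{itemize}
Almost surely, all these times lie in the interior of excursions. For the Poisson points this follows from Lemma~\ref{lem:AL}. For $\xi_{ia}$, apply that lemma to $\mathcal Z_a$ with the jump at $\xi_{ia}$ removed, which is independent of $\xi_{ia}$. We let $\nu_t^\theta$ be the law of the multiset of total masses of the components of $\cG$.

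\subsection{Limit theorem for the coloured graphs}

Let $t_n\to\infty$, let $(x_i^n,m_i^n)_i$ be coloured configurations, and put $u_i^n=t_nx_i^n$. We say that the sequence \emph{approximates} $\theta$ if
\begin{gather}
u_i^n\to c_i\ \text{ for each }i,\qquad \lim_{J\to\infty}\limsup_n\,\sup_{i>J}|u_i^n|=0,\qquad \sum_i\|m_i^n-y_i\|^2\to0;\label{C1}\\
t_nI-\sum_iu_i^n\otimes u_i^n\to M,\qquad \sum_i(u_{ia}^n)^3\to\kappa_a+\sum_ic_{ia}^3,\qquad \sum_iu_{ia}^nm_i^n\to v_a+\sum_ic_{ia}y_i.\label{C2}
\end{gather}
In that case we fix $J_n\to\infty$ so slowly that $\sum_{i\le J_n}(|u_i^n-c_i|+\|m_i^n-y_i\|)\to0$. Then $\sup_{i>J_n}(|u_i^n|+\|m_i^n\|)\to0$ and, for $a\ne b$,
\begin{equation}\label{eq:dust}
\sum_{i>J_n}(u^n_{ia})^3\to\kappa_a,\qquad\sum_{i>J_n}u^n_{ia}u^n_{ib}\to\beta_{ab},\qquad\sum_{i>J_n}u^n_{ia}m^n_i\to v_a,\qquad\sum_{i>J_n}\|m_i^n\|^2\to0 .
\end{equation}
Every regular monomial that does not appear in~\eqref{eq:dust} is a proper multiple of $u_a^3$, $u_au_b$, $u_am_p$ or $m_pm_{p'}$. Hence
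\begin{equation}\label{eq:mom}
\sum_ih(u_i^n,m_i^n)\to\theta(h)\quad\text{for every regular }h.
\end{equation}
Start the $n$-th configuration at time $-t_n$, and let $X^n(t)$ be the multiset of its $m$-coordinates at time $t$.

\begin{prop}[Convergence of the marginals]\label{prop:cv}
Suppose that the sequence approximates an admissible $\theta$ and that $t<\lmin(M)$. Then $\nu_t^\theta$ is carried by $\cE_d$, and $X^n(t)$ converges in distribution to $\nu_t^\theta$.
\end{prop}

\begin{proof}
See Section~\ref{sec:cv}.
\end{proof}

\subsection{The colours of an extreme eternal version}

For a coloured configuration observed at time $t<0$, put $u_i=|t|x_i$ and
\begin{equation}\label{def:stat}
B(t)=|t|I-\sum_iu_i\otimes u_i,\qquad H_h(t)=\sum_ih(u_i,m_i).
\end{equation}
In an eternal version, we call a type \emph{diffuse} if at some time it is carried by at least two clusters. The same then holds at all earlier times. In an extreme version, the set of diffuse types is therefore deterministic.

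\begin{prop}[Reduction to colours]\label{prop:past}
Let $X$ be a nonconstant extreme eternal $A$-coalescent.
\begin{enumerate}
\item As $t\to-\infty$, $X(t)$ converges almost surely to a deterministic $\by\in\cE_d$. If the type $p$ occurs in $\by$ and $p'$ is diffuse, then $A_{pp'}=0$.
\item Let $\pi$ set to zero the coordinates of the types that occur in $\by$. There are $k\ge1$ and deterministic $A$-orthonormal vectors $w_1,\dots,w_k\in\R_+^d$ such that every cluster $m$ satisfies $\pi m=\sum_ax_aw_a$ with $x\in\R_+^k$. Distinct clusters satisfy $A(m,m')=\la x,x'\ra$.
\item With these coordinates $x$, the matrix $B(t)$ and all the $H_h(t)$, $h$ regular, converge almost surely to finite deterministic limits as $t\to-\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
See Section~\ref{sec:past}.
\end{proof}

\section{Proof}\label{sec:proof}

Section~\ref{sec:prelim} collects the drift estimates. Propositions~\ref{prop:cv} and~\ref{prop:past} are proved in Sections~\ref{sec:cv} and~\ref{sec:past}, and the main results in Section~\ref{sec:main}. The letter $C$ denotes a finite constant that may change from line to line.

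\subsection{Some drift estimates}\label{sec:prelim}

For a function $\phi$ of the time and the configuration, let $\Delta_{ij}\phi$ be its increment when the clusters $i$ and $j$ merge, and set
\[
\cL\phi=\partial_t\phi+\sum_{i<j}A(m_i,m_j)\Delta_{ij}\phi,\qquad \Gamma\phi=\sum_{i<j}A(m_i,m_j)|\Delta_{ij}\phi|^2 .
\]
We only use locally Lipschitz functions of $t$, of finitely many power sums of degree at least two, of the largest norm, and of the mass of a tagged cluster. For these, $\phi-\int\cL\phi\,dt$ is a local martingale with bracket $\int\Gamma\phi\,dt$, as in~\cite[Section~3]{AlLi98}. This is Dynkin's formula for finite configurations, and it extends to $\cE_d$ by truncation and Lemma~\ref{lem:feller}. If $\phi$ is an infimum of such functions, then $\cL\phi$ is at most the drift of any function that attains the infimum at the current state.

Suppose that at most one cluster is \emph{tagged}, the tag being inherited under mergers. Let the untagged clusters lie in a subspace $V\subset\R^d$ equipped with some inner product, and let $\widetilde\Sigma=\sum m_i\otimes m_i$ be their matrix of second moments on $V$. A merger with the tagged cluster can only decrease $\la w,\widetilde\Sigma w\ra$. Since $A(m_i,m_i)\ge0$, summing over untagged clusters gives
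\begin{equation}\label{eq:quad}
\cL\la w,\widetilde\Sigma w\ra\le\sum_{i\ne j}A(m_i,m_j)\la w,m_i\ra\la w,m_j\ra\le A(\widetilde\Sigma w,\widetilde\Sigma w),\qquad w\in V.
\end{equation}

\begin{lem}\label{lem:barrier}
Assume that $A(w,w)\le\la w,w\ra$ on $V$, and put $\tilde\lambda=\lmin(\widetilde\Sigma)$. Let $\delta\in(0,1)$. If $\tilde\lambda(\zeta)\le(1-\delta)/|\zeta|$ at a stopping time $\zeta<0$, then with conditional probability at least $\delta/2$ we have $\tilde\lambda\le2/(\delta|\zeta|)$ throughout $[\zeta,0]$.
\end{lem}

\begin{proof}
Applying~\eqref{eq:quad} to a bottom eigenvector gives $\cL\tilde\lambda\le\tilde\lambda^2$. The function $b(t)=(\delta|\zeta|/2-t)^{-1}$ satisfies $b'=b^2$, so $\tilde\lambda/b$ is a nonnegative supermartingale until it reaches $1$. It starts below $(1-\delta)(1+\delta/2)\le1-\delta/2$. The claim follows by optional stopping.
\end{proof}

The next lemma turns a forward drift bound into a statement about the past.

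\begin{lem}\label{lem:back}
Let $X$ be an extreme eternal version, and let $Y(t)=\phi(t,X(t))>0$. Let $\mathsf G_t$ be a condition on $X(t)$ that almost surely holds for all sufficiently negative $t$. Suppose that $\cL Y\le g(t)Y$ whenever $\mathsf G_t$ holds and $Y\le1$, where $g\ge0$ is deterministic and integrable at $-\infty$. Then $\liminf_{t\to-\infty}Y(t)$ is almost surely equal to a constant in $(0,\infty]$.
\end{lem}

\begin{proof}
The lower limit is constant by tail triviality; suppose that it is $0$. Choose $T$ such that $\int_{-\infty}^Tg\le\log2$ and $\PP(\mathsf G_t\text{ for all }t\le T)\ge0.9$. Choose $\epsilon\le1$ with $\PP(Y(T)\ge\epsilon)\ge0.9$. For large $n$, with probability at least $0.9$ there is a first time $\zeta\in[-n,T]$ at which $Y\le\epsilon/10$. So with probability at least $0.7$, $Y$ climbs to $\epsilon$ during $[\zeta,T]$ before $\mathsf G_t$ fails. Optional stopping for $Y\exp(-\int_\zeta^t g)$ bounds this probability by $0.2$, a contradiction.
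\end{proof}

Finally, the statistics~\eqref{def:stat} are almost conserved.

\begin{lem}\label{lem:cons}
Consider a coloured configuration at time $t\le-1$ with $\sum_i(|u_i|^3+|u_i|\|m_i\|+\|m_i\|^2)\le L$, and let $h$ be regular. With constants depending only on $L$, $h$, $k$ and $d$,
\[
\cL B=-t^{-2}B^2+O(t^{-2}),\qquad \cL H_h=O\big(t^{-2}(1+|B|)\big),\qquad \Gamma B+\Gamma H_h=O(t^{-2}).
\]
\end{lem}

\begin{proof}
The pair $ij$ merges at rate $t^{-2}\la u_i,u_j\ra$. The increment of a power sum is then a sum of products $g(u_i,m_i)g'(u_j,m_j)$ of nonconstant monomials. The sum $\sum_i|u_i|g(u_i,m_i)^2$ is bounded for every such $g$, which gives the bounds on $\Gamma$.

The sum $\sum_i|u_i|g(u_i,m_i)$ is bounded unless $g$ is a coordinate of $u$. So only the products in which $g$ or $g'$ is such a coordinate contribute more than $O(t^{-2})$ to the drift. Put $U=\sum_iu_i\otimes u_i=|t|I-B$. For regular $h$ these products contribute
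\[
t^{-2}\sum_i\la\nabla_uh(u_i,m_i),Uu_i\ra+O(t^{-2}),
\]
whereas $\partial_tH_h=-|t|^{-1}\sum_i\la\nabla_uh(u_i,m_i),u_i\ra$. The total is $-t^{-2}\sum_i\la\nabla_uh,Bu_i\ra+O(t^{-2})$, as required. In the same way $\cL U=-2U/|t|+U^2/t^2+O(t^{-2})$, which is the formula for $\cL B$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cv}}\label{sec:cv}

By Lemma~\ref{lem:feller} we may assume that each configuration is finite, since a distant tail can be dropped without affecting the hypotheses or the conclusion. We omit the index $n$ and put $q=t_n+t$. By~\eqref{C2},
\begin{equation}\label{eq:gamma}
\gamma_a:=q-q^2\sum_ix_{ia}^2\to M_{aa}-t>0,\qquad K_{ab}:=q^2\sum_ix_{ia}x_{ib}\to-M_{ab}\quad(a\ne b),
\end{equation}
and $f_a:=q\sum_i\|m_i\|x_{ia}$ stays bounded. Lemma~\ref{lem:AL} applies to each colour. Call a component of $G_a$ \emph{small} if its weight is at most $\epsilon$, and \emph{large} otherwise.

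\smallskip\noindent
{\bf Step 1: Connection probabilities.} For $i\ne j$, summing over paths gives
\begin{equation}\label{eq:two}
\PP(i\leftrightarrow j\text{ in }G_a)\le\frac{qx_{ia}x_{ja}}{1-q\sum_lx_{la}^2}=\frac{q^2x_{ia}x_{ja}}{\gamma_a}.
\end{equation}
We claim that there are numbers $\delta_n(\epsilon)$, with $\lim_{\epsilon\to0}\limsup_n\delta_n(\epsilon)=0$, such that
\begin{equation}\label{eq:small}
\PP(i\leftrightarrow j\text{ in a small component of }G_a)\le\delta_n(\epsilon)\,q^2x_{ia}x_{ja}.
\end{equation}
Mark each block $l$ independently with probability $1-e^{-x_{la}/\epsilon}$. A small component has no mark with probability at least $e^{-1}$. The marked blocks are distributed as the neighbours of an extra block of weight $1/(q\epsilon)$, which we serve first. The union of the components that contain a mark is thus distributed as $\{l:\xi_{la}\le\sigma\}$, where $\sigma$ is the hitting time of $-1/\epsilon$ by $Z_a$. Given this set, the graph on the other blocks is unconditioned. Applying~\eqref{eq:two} to that graph, we obtain~\eqref{eq:small} with
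\[
\delta_n(\epsilon)=e\,\max_a\EE\big[(\gamma_a+Q_a(\sigma))^{-1}\big],\qquad Q_a(s)=q^2\sum_lx_{la}^2\one_{\{\xi_{la}\le s\}} .
\]
For fixed $s$, Lemma~\ref{lem:AL} gives $\lim_{\epsilon\to0}\limsup_n\PP(\sigma\le s)=0$. Also $\operatorname{Var}Q_a(s)\le C\,\EE Q_a(s)$, and
\[
\liminf_n\EE Q_a(s)\ge\kappa_as+\sum_ic_{ia}^2(1-e^{-c_{ia}s}).
\]
By~\eqref{H:var}, the right-hand side tends to infinity with $s$. The claim follows.

\smallskip\noindent
{\bf Step 2: Removing the small components.} Let $X^{n,\epsilon}$ be the configuration obtained by keeping only the edges in large components of $G_1,\dots,G_k$. Then $N(X^n(t))-N(X^{n,\epsilon})$ is the sum of $\|m_i\|\|m_j\|$ over the ordered pairs that are connected in the full graph but not in the reduced one.

For such a pair, take a shortest chain $i=i_0,i_1,\dots,i_r=j$ in which $i_{l-1}$ and $i_l$ lie in a common component of some $G_{a_l}$. Its blocks are distinct, its $r$ components are distinct, $a_l\ne a_{l+1}$, and one of the components is small. Different colours are independent. Within one colour, conditioning on a component leaves an unconditioned graph on fewer blocks. We may therefore reveal the small component first, and multiply~\eqref{eq:small} by $r-1$ factors~\eqref{eq:two}.

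Put $D=\operatorname{diag}(1/\gamma_a)$ and $K_{aa}=0$. Summing over the blocks, the colours and the position of the small component yields
\begin{equation}\label{eq:chain}
\EE\big[N(X^n(t))-N(X^{n,\epsilon})\big]\le C\delta_n(\epsilon)\sum_{r\ge1}r\,f^\top(DK)^{r-1}Df .
\end{equation}
By~\eqref{eq:gamma}, $D^{-1}-K$ converges to the positive definite matrix $M-tI$. As $K$ has nonnegative entries, the spectral radius of $DK$ has a limit smaller than $1$. The series in~\eqref{eq:chain} is thus bounded for large $n$. By~\eqref{eq:refine},
\begin{equation}\label{eq:approx}
\lim_{\epsilon\to0}\limsup_n\EE\big[\mathrm d(X^n(t),X^{n,\epsilon})^2\big]=0 .
\end{equation}
The same count, without the requirement of a small component, gives $\limsup_n\EE N(X^n(t))<\infty$.

\smallskip\noindent
{\bf Step 3: Convergence of the large components.} Fix $S<\infty$. Call a block $i>J_n$ a \emph{link} if at least two of its clocks ring before $S$. Uniformly in $i>J_n$ and $s,s'\le S$,
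\[
\PP(\xi_{ia}\le s,\ \xi_{ib}\le s')=(1+o(1))\,u_{ia}u_{ib}\,ss' .
\]
By~\eqref{eq:dust}, the pairs of clocks of the links converge to the processes $\Pi_{ab}$ on $[0,S]^2$, and with high probability no link has three clocks before $S$.

These points are asymptotically independent of the walks and of the clocks of the first blocks. To see this, sample the links and their clocks first. Then take an independent unconditioned family $\xi'$ of clocks. Use $\xi'_i$ for each block $i$ that is not a link, resampling it when $\xi_i'$ would make $i$ a link. The two families of clocks differ at a tight number of indices $i>J_n$, and each of these changes the walks by $o(1)$.

For fixed $J$, the walks without the jumps of the first $J$ blocks are independent of the clocks of these blocks, and they converge by Lemma~\ref{lem:AL}. Hence the walks, the hub clocks and the links converge jointly to the objects of Section~\ref{sec:limit}. The excursions longer than $\epsilon$ converge jointly with them, because their limits are functions of the $\mathcal Z_a$.

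We turn to the masses. Computing means and variances with~\eqref{eq:dust}, and using monotonicity in $s$, we find that
\[
\sup_{s\le S}\Big\|\sum_{i>J_n}m_i\one_{\{\xi_{ia}\le s\}}-sv_a\Big\|\to0\quad\text{in probability}.
\]
A link is counted here in two colours, but the total mass of the links tends to $0$. For the blocks $J<i\le J_n$, the expected mass of those with a clock before $S$ is at most $CS\sum_{i>J}|c_i|\|y_i\|+o(1)$. The expected number of those with two such clocks is at most $S^2\sum_{a<b}\sum_{i>J}c_{ia}c_{ib}+o(1)$. Both bounds are small for large $J$, and so is $\sum_{i>J}\|m_i\|^2$. Finally, for large $S$, all the excursions longer than $\epsilon$ end before $S$ with probability close to $1$.

Therefore, for all but countably many $\epsilon$, $X^{n,\epsilon}$ converges in distribution in $\cE_d$ to $X^\epsilon$, the configuration of component masses of $\cG$ after deleting the excursions of length at most $\epsilon$.

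\smallskip\noindent
{\bf Step 4: Conclusion.} By Step 2 and Fatou's lemma, $\EE N(X^\epsilon)$ is bounded in $\epsilon$. Any connection in $\cG$ uses finitely many vertices. So as $\epsilon\downarrow0$, $N(X^\epsilon)$ increases to the value of $N$ for the components of $\cG$, which is therefore finite. By~\eqref{eq:refine}, $X^\epsilon$ converges to the configuration of component masses of $\cG$. Together with~\eqref{eq:approx} and Step 3, this proves the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:past}}\label{sec:past}

Let $X$ be a nonconstant extreme eternal version. We first show that the mass present at time $-\infty$ is inert. We then study the rest of the mass, which emerges from dust, and find the colours. The last part proves the convergence of the statistics.

\subsubsection{The mass present at $-\infty$}

The function $N(X(t))$ is nondecreasing. By~\eqref{eq:refine}, $X(t)$ is Cauchy as $t\to-\infty$. Its limit $\by$ is deterministic by tail triviality.

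Fix a nonzero cluster $y$ of $\by$. At time $-n$, tag a cluster closest to $y$, by giving it one unit of an extra type that interacts with nothing. At each fixed time the tagged configurations are tight in $n$, because their projections have a fixed law. A diagonal extraction and Lemma~\ref{lem:feller} give an eternal tagged version that projects onto $X$. Its tagged cluster $m_*(t)$ dominates $y$ in each coordinate. Since $X$ is extreme, we may replace this version by one of its extreme components.

The span of the untagged clusters is nonincreasing in time, so it equals a deterministic space $V$ for all sufficiently negative $t$. Suppose that $A(y,\cdot)$ does not vanish on $V$. Choose an inner product on $V$ that dominates $A$. We have $\liminf_{t\to-\infty}|t|\tilde\lambda(t)\ge1/2$. Otherwise we could apply Lemma~\ref{lem:barrier}, with $\delta=1/2$, at arbitrarily early stopping times. This would give $\PP(\tilde\lambda(T)=0)\ge1/4$ for every $T<0$, contrary to the definition of $V$. Consequently, for some $\eta>0$ and all sufficiently negative $t$,
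\[
\cL A(y,m_*)\ge\sum_{j\text{ untagged}}A(y,m_j)^2\ge\eta/|t| .
\]
But $A(y,m_*(t))$ is nonnegative, nondecreasing and finite at time $0$, so its compensator over $(-\infty,0]$ is finite almost surely. This is a contradiction. Hence $A(y,m)=0$ for every untagged cluster $m$. A diffuse type is carried by some untagged cluster, and part~1 follows.

A type that is present but not diffuse is carried by one cluster at all times, with constant mass. It therefore occurs in $\by$. Two such types $p,p'$ with $A_{pp'}>0$ must be in the same cluster, since otherwise their carriers would have been merging at a rate bounded below for an infinite time. Together with part~1, this shows that distinct clusters satisfy
\begin{equation}\label{eq:inert}
A(m,m')=A(\pi m,\pi m').
\end{equation}
So $\pi X$ is an extreme eternal $A$-coalescent, and $N(\pi X(t))\to0$ as $t\to-\infty$. It is nonzero, because $X$ is not constant.

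\subsubsection{The colours}

In this part we write $z_i$ for the clusters of $\pi X$. Their span equals a deterministic space $V$ for all sufficiently negative $t$. Let $k=\dim V\ge1$, and let $\Sigma=\sum_iz_i\otimes z_i$ act on $V$.

\smallskip\noindent
{\bf Step 1: The form $A$ is positive definite on $V$.} For the moment, use the standard inner product. Let $v\in V\setminus\{0\}$. As long as the clusters span $V$, define
\[
F=\min\big\{\la w,\Sigma w\ra:\ w\in V,\ \la w,v\ra=1\big\}>0 .
\]
The minimiser satisfies $\Sigma w=Fv$, so~\eqref{eq:quad} gives $\cL F\le F^2A(v,v)$. If $A(v,v)\le0$, then $F$ is a nonnegative supermartingale. Since $F\le C\tr\Sigma\to0$ at $-\infty$, the maximal inequality forces $F=0$, a contradiction.

From now on $V$ carries the inner product $\la\cdot,\cdot\ra=A$, and $|\cdot|$, $\otimes$ and $\Sigma$ refer to it. The clusters lie in the cone $\mathcal C=V\cap\R_+^d$, in which all inner products are nonnegative.

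\smallskip\noindent
{\bf Step 2: A lower bound that survives the removal of a cluster.} Put $\lambda=\min_i\lmin(\Sigma-z_i\otimes z_i)$. We claim that almost surely
\begin{equation}\label{eq:lower}
\liminf_{t\to-\infty}|t|\,\lambda(t)\ge1 .
\end{equation}
Otherwise the lower limit is almost surely below $1-\delta$, for some $\delta>0$. We can then find arbitrarily early stopping times at which $|t|\lambda\le1-\delta$. At such a time, tag a minimising cluster and apply Lemma~\ref{lem:barrier}. This gives $\PP(\lambda(s)=0)\ge\delta/2$ for every $s<0$.

If $\lambda(s)=0$, some unit vector $w$ is orthogonal to all the clusters but at most one. Then $\la w,\Sigma w\ra$ is constant after time $s$, so $\lmin(\Sigma(T))\le\tr\Sigma(s)$ for $T\ge s$. Letting $s\to-\infty$, we get $\PP(\lmin(\Sigma(T))=0)\ge\delta/2$ for every $T$. This contradicts the definition of $V$.

\smallskip\noindent
{\bf Step 3: The largest cluster.} Let $R=\max_i|z_i|=|z_*|$. For another cluster $z$, put $r=\la z_*,z\ra/R^2\in[0,1]$. Its merger with $z_*$ has rate $R^2r$ and multiplies $R$ by at least $1+r$. No merger decreases $R$. We have $1-(1+r)^{-1/4}\ge(1-2^{-1/4})r$ by concavity, and $\sum_{z}R^2r^2\ge\lambda$. Hence
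\[
\cL R^{-1/4}\le-(1-2^{-1/4})\,\lambda R^{-1/4}.
\]
Note that $0.95\,(1-2^{-1/4})>0.15$. So $Y=|t|^{-0.15}R^{-1/4}$ has nonpositive drift when $\lambda\ge0.95/|t|$. By~\eqref{eq:lower} and Lemma~\ref{lem:back}, almost surely for all sufficiently negative $t$,
\begin{equation}\label{eq:R}
\lmin(\Sigma)\ge0.95/|t|\quad\text{and}\quad R\le C|t|^{-3/5},
\end{equation}
with $C$ deterministic. What matters below is that $3/5>1/2$.

\smallskip\noindent
{\bf Step 4: The second moments.} Assume~\eqref{eq:R} and put $\ell_i=\la z_i,\Sigma^{-1}z_i\ra$. Then $\sum_i\ell_i=k$ and $\ell_i\le C|t|^{-1/5}$. A merger adds $\Delta=z_i\otimes z_j+z_j\otimes z_i$ to $\Sigma$, and $\Sigma^{-1/2}\Delta\Sigma^{-1/2}$ has operator norm at most $2\sqrt{\ell_i\ell_j}$. For large $|t|$ it follows that
\[
\Delta_{ij}\Sigma^{-1}=-\Sigma^{-1}\Delta\Sigma^{-1}+O(|t|\ell_i\ell_j)=O\big(|t|\sqrt{\ell_i\ell_j}\big).
\]
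Moreover $\sum_{i<j}\la z_i,z_j\ra\Delta=\Sigma^2-\sum_i|z_i|^2z_i\otimes z_i$, and the last sum lies between $0$ and $R^2\Sigma$. Each rate is at most $R^2$. Thus
\[
\cL\Sigma^{-1}=-I+O(|t|R^2)=-I+O(|t|^{-1/5}),\qquad\Gamma\Sigma^{-1}=O(t^2R^2)=O(|t|^{4/5}).
\]
On $[-2^{n+1},-2^n]$, stop the martingale part when~\eqref{eq:R} fails. By Doob's inequality it exceeds $2^{0.95n}$ with probability $O(2^{-0.1n})$. The Borel--Cantelli lemma gives $\Sigma^{-1}=|t|I+O(|t|^{0.95})$, that is,
\begin{equation}\label{eq:Sigma}
\Sigma(t)=|t|^{-1}I+O(|t|^{-1.05})\quad\text{almost surely as }t\to-\infty .
\end{equation}

\smallskip\noindent
{\bf Step 5: The cone is an orthant.} The measures $|t|\sum_i|z_i|^2\delta_{z_i/|z_i|}$ live on the unit vectors of $\mathcal C$. By~\eqref{eq:Sigma}, they have a subsequential limit $\mu$ with $\int z\otimes z\,\mu(dz)=I$. By Lemma~\ref{lem:frame}, $\mathcal C$ is generated by an orthonormal basis $w_1,\dots,w_k$ of $V$. These vectors span the extreme rays of $\mathcal C$, so they are deterministic. With~\eqref{eq:inert}, this proves part~2.

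\subsubsection{Convergence of the statistics}

We now use the coordinates $x_{ia}=\la z_i,w_a\ra\ge0$. Put $S=\sum_{i,a}x_{ia}^3$ and $F=\sum_i\|m_i\|\|x_i\|$. Keeping only the terms in which a single colour appears, we obtain
\[
\cL S\ge3\sum_{i,a}x_{ia}^3(\Sigma_{aa}-x_{ia}^2),\qquad \cL F\ge\sum_{i,a}\|m_i\|\,x_{ia}(\Sigma_{aa}-x_{ia}^2).
\]
By~\eqref{eq:R} and~\eqref{eq:Sigma}, eventually $\Sigma_{aa}-x_{ia}^2\ge|t|^{-1}-C|t|^{-1.05}$ for all $i$ and $a$. Expanding the squared increments gives $\Gamma S\le CR^2S^2$. It also gives $\Gamma F\le CSF$ eventually, because $\max_i\|m_i\|$ stays bounded as $t\to-\infty$. All the constants are deterministic by tail triviality.

For a positive increasing functional $\phi$ we have $\cL(1/\phi)\le-\cL\phi/\phi^2+\Gamma\phi/\phi^3$. For $Y=1/(|t|^3S)$ this gives $\cL Y\le C|t|^{-1.05}Y$, so $S=O(|t|^{-3})$ by Lemma~\ref{lem:back}. For $Y=1/(|t|F)$ it then gives $\cL Y\le C|t|^{-1.05}Y+Ct^{-2}Y^2$, so $F=O(1/|t|)$ by the same lemma. The hypothesis of Lemma~\ref{lem:cons} therefore holds for all sufficiently negative $t$, with a deterministic $L$.

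By that lemma, the martingale parts of $B$ and $H_h$ have brackets that are finite at $-\infty$, so they converge. By~\eqref{eq:Sigma}, $B=O(|t|^{0.95})$. If $B=O(|t|^\alpha)$ with $\alpha\ne1/2$, then integrating $\cL B$ gives $B=O(|t|^{\max(2\alpha-1,0)})$. The exponent thus improves through $0.9$, $0.8$, $0.6$ and $0.2$ to $0$. Once $B$ is bounded, all the drifts in Lemma~\ref{lem:cons} are $O(t^{-2})$. Hence $B$ and the $H_h$ converge, and the limits are deterministic by tail triviality. This proves part~3.\qed

\subsection{Proof of the main theorems}\label{sec:main}

The deterministic constant versions are the configurations with pairwise $A$-orthogonal clusters. They are the case $k=0$, which we now set aside.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:past}]
{\bf Existence.} Let $\theta$ be admissible and put $t_n=n$. We specify blocks by their values of $u=nx$:
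\begin{itemize}
\item the first $J_n$ hubs, with $u=c_i$, where $J_n\to\infty$ and $\sum_{i\le J_n}|c_i|^2=o(n)$;
\item for each $a<b$, $\lfloor\beta_{ab}n^2\rfloor$ blocks with $u=(e_a+e_b)/n$;
\item for each $a$, as many blocks with $u=n^{-1}(\kappa_a+n^{-1})e_a$ as the constraint $\sum_iu_{ia}^2\le n-M_{aa}$ allows.
\end{itemize}
Give each block the mass $m=\sum_ax_av_a$, and add $y_i$ for hub $i$. This sequence approximates $\theta$. By~\eqref{H:orth}, $X^n$ is an $A$-coalescent and $x_a=A(v_a,m)$ for every cluster. By Proposition~\ref{prop:cv} and Lemma~\ref{lem:feller}, the laws $\nu_t^\theta$, $t<\lmin(M)$, are consistent with the transitions of the $A$-coalescent. They therefore determine a unique eternal law $\bP^\theta$.

\smallskip\noindent
{\bf Every extreme version is some $\bP^\theta$.} Let $X$ be extreme and nonconstant. By reverse martingale convergence, for each integer $t$ the conditional law of $X(t)$ given $X(-n)$ converges almost surely to the law of $X(t)$. Fix a sample path on which this holds, together with the conclusions of Proposition~\ref{prop:past}. Its states at the times $-n$ form a deterministic sequence of coloured configurations, with $t_n=n$. For this sequence, $X^n(t)$ converges in distribution to $X(t)$ for every integer $t$.

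Order the blocks by decreasing $|u_i|+\|m_i\|$, and pass to a subsequence along which each $(u_i,m_i)$ converges to some $(c_i,y_i)$. By parts~1 and~3 of Proposition~\ref{prop:past}, conditions~\eqref{C1} and~\eqref{C2} hold for some $M$, $\kappa_a$ and $v_a$. Fatou's lemma gives~\eqref{H:sum}, \eqref{H:link}, $\kappa_a\ge0$ and $v_a\in\R_+^d$.

We check~\eqref{H:orth}. First, $A(y_i,y_j)=\lim\la x_i,x_j\ra=0$ for $i\neq j$. By~\eqref{eq:dust}, a type carried by a single cluster does not contribute to $v_a$, so $v_a$ is supported on diffuse types. Also $\pi v_a=w_a$ by~\eqref{eq:Sigma}. Part~1 of Proposition~\ref{prop:past} now gives $A(v_a,y_i)=0$ and $A(v_a,v_b)=A(w_a,w_b)=\one_{\{a=b\}}$.

Suppose that~\eqref{H:var} fails for a colour $a$. Choose an integer $t$ with $\rho:=t-M_{aa}-\sum_ic_{ia}^2>0$. Put $q=t_n+t$ and truncate to finitely many blocks as in Section~\ref{sec:cv}. With all sums taken over $i>J_n$, for $s\le S$ we have
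\[
Z_a(s)\ge q\sum x_{ia}\big(\one_{\{\xi_{ia}\le s\}}-qx_{ia}(s\wedge\xi_{ia})\big)+s\Big(q^2\sum x_{ia}^2-q\Big)-Sq^2\sum x_{ia}^2\one_{\{\xi_{ia}\le S\}} .
\]
The first term is a martingale. Its variance and the mean of the last term are both $O(q^3\sum x_{ia}^3)$, which tends to $\kappa_a=0$. The middle term tends to $\rho s$. So with high probability $Z_a>0$ on $[1,S]$, and $X^n(t)$ has a cluster with $x_a\ge S-1$. As $S$ is arbitrary, this contradicts the tightness of $X^n(t)$.

Thus $\theta$ is admissible, and $X$ has law $\bP^\theta$ by Proposition~\ref{prop:cv}. By~\eqref{C2} and~\eqref{eq:mom}, the limits in part~3 of Proposition~\ref{prop:past} are $M$ and the numbers $\theta(h)$.

These limits determine $\theta$. Indeed, they include all the moments of the compactly supported finite measure $\sum_i(|c_i|^4+|y_i|^2)\delta_{(c_i,y_i)}$. This identifies the hubs, and then~\eqref{def:thetah} identifies $\kappa_a$ and $v_a$.

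\smallskip\noindent
{\bf Extremality and injectivity.} Let $\theta$ be admissible, and return to the sequence $X^n$ used for existence. At time $-n$ its statistics~\eqref{def:stat} converge to $M$ and $\theta(h)$. The sum in the hypothesis of Lemma~\ref{lem:cons} is comparable to a finite sum of statistics $H_h$. Stop the process when one of these, or $B$, has moved by $1$. By Lemma~\ref{lem:cons} and Doob's inequality, this happens before time $-T$ with probability $O(1/T)$. Until then, each statistic changes by $O(T^{-1/2})$ in $L^2$, uniformly in $n$.

At a fixed time the statistics are continuous functions on $\cE_d$. Let $n\to\infty$ and then $T\to\infty$. We find that under $\bP^\theta$, with the coordinates $x_a=A(v_a,m)$,
\begin{equation}\label{eq:inprob}
B(t)\to M\quad\text{and}\quad H_h(t)\to\theta(h)\quad\text{in probability as }t\to-\infty .
\end{equation}

Decompose $\bP^\theta$ into extreme laws. For almost every component, \eqref{eq:inprob} holds almost surely along a sequence of times. The monomials in $m$ alone show that the limit of this component at $-\infty$ is $(y_i)$, which fixes $\pi$. By construction, every cluster satisfies $\pi m=\sum_ax_a\pi v_a$. The vectors $\pi v_a$ are $A$-orthonormal by~\eqref{H:orth}, and the convergence of $B$ shows that their span is $V$. The cone $V\cap\R_+^d$ contains them and has nonnegative inner products with them, so they generate it. Hence, up to order, $w_a=\pi v_a$, and the coordinates of Proposition~\ref{prop:past} are the $x_a$.

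The component therefore has parameter $\theta$ and equals $\bP^\theta$. So $\bP^\theta$ is extreme, and $\theta$ is determined by $\bP^\theta$. By Proposition~\ref{prop:past}, the convergences~\eqref{eq:inprob} hold almost surely, which proves Theorem~\ref{thm:past}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
By~\eqref{H:orth}, the support of each $v_a$ contains a bond, and $A$ vanishes between the supports of distinct directions. Conversely, the normalised indicator vectors of such bonds are admissible directions.

If $d\ge2$ and all the off-diagonal entries are positive, then every type interacts with every bond. A nonconstant version then has $k=1$ and $y_i=0$ for all $i$. For $t<M$, $\nu_t^\theta$ is the Aldous--Limic marginal with parameters $(\kappa_1,M,c)$, multiplied by $v_1$.
\end{proof}

\appendix

\section{Continuity in the initial configuration}

Suppose that $\bm'$ is obtained from $\bm$ by grouping clusters. Then
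\begin{equation}\label{eq:refine}
\mathrm d(\bm,\bm')^2\le2\big(N(\bm')-N(\bm)\big).
\end{equation}
To see this, match each cluster of $\bm'$ with its largest piece. If the other pieces have total norm $r$, the group contributes at most $2r^2$ to the squared distance and at least $r^2$ to $N(\bm')-N(\bm)$.

The next lemma adapts the path-counting arguments of~\cite{Al97,KoLi21}. It uses Proposition~5 of~\cite{Al97}, which states that the scalar multiplicative coalescent stays in $\ell^2$ and has the Feller property there.

\begin{lem}\label{lem:feller}
The $A$-coalescent stays in $\cE_d$. If $\bm^n\to\bm$, then the states at time $t$ of the coalescents started from $\bm^n$ converge in distribution to that of the coalescent started from $\bm$.
\end{lem}

\begin{proof}
Let $\alpha=\max A_{pp'}$. The graph is dominated by that of the scalar coalescent with masses $\|m_i\|$ at time $\alpha t$, which proves the first statement.

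Enumerate the clusters so that $\sum_i\|m_i^n-m_i\|^2\to0$. If we keep only the edges among the first $J$ clusters, convergence is clear. Condition on these edges. Let $H$ be the value of $N$ for the components that they form; by the scalar result, $H$ is tight uniformly in $n$ and $J$. Let $\delta=\sum_{i>J}\|m_i^n\|^2$, and assume that $\delta\le1$.

Each remaining edge has an endpoint beyond $J$. So a self-avoiding path of $r$ such edges has at least $\lfloor(r+1)/2\rfloor$ vertices beyond $J$. Summing over paths, the conditional expected increase of $N$ due to the remaining edges is at most
\[
\sum_{r\ge1}(\alpha t)^r\,2^{r+1}(H+1)^{\lceil(r+1)/2\rceil}\,\delta^{\lfloor(r+1)/2\rfloor}.
\]
For fixed $H$ this tends to $0$ with $\delta$, and $\delta$ is small for large $J$, uniformly in $n$. We conclude by~\eqref{eq:refine}.
\end{proof}

\section{Isotropic measures on acute cones}

The following is a form of the classical description of positive orthogonal projections.

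\begin{lem}\label{lem:frame}
Let $\mathcal C$ be a closed convex cone in a $k$-dimensional Euclidean space, with $\la z,z'\ra\ge0$ for all $z,z'\in\mathcal C$. Suppose that a finite measure $\mu$ on the unit vectors of $\mathcal C$ satisfies $\int z\otimes z\,\mu(dz)=I$. Then $\mathcal C$ is generated by an orthonormal basis.
\end{lem}

\begin{proof}
The map $w\mapsto\la w,\cdot\ra$ is an isometry into $L^2(\mu)$. The orthogonal projection onto its range is $Tf(z)=\int\la z,z'\ra f(z')\,\mu(dz')$, and it preserves positivity. If $Tf=f$, then $T|f|\ge|f|$. As $T$ is a contraction, $T|f|=|f|$.

The range is thus a $k$-dimensional vector lattice, so it has a basis of nonnegative functions with disjoint supports. After normalisation these are $\la w_a,\cdot\ra$ for an orthonormal basis $(w_a)$. For $\mu$-almost every $z$, exactly one coordinate $\la w_a,z\ra$ is nonzero, and it is positive. Hence $\mu$ is carried by $\{w_1,\dots,w_k\}$ and charges each of these points, so every $w_a$ lies in $\mathcal C$. Every $z\in\mathcal C$ has $\la z,w_a\ra\ge0$ for all $a$, so the $w_a$ generate $\mathcal C$.
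\end{proof}

\end{document}
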